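\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainresult}[theorem]{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\Bes}{B^{\alpha}_{\tau,q}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cost}{compl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nz}{nz}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title[Sharp Approximation Rates of Tree Tensor Networks]
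{Sharp Approximation Rates of Tree Tensor Networks:
Tensorized Univariate Besov Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well tensor trains approximate tensorized functions from the
unit ball of the Besov space $\Bes$ in $L^p([0,1))$, for
$0<\tau,p,q\le\infty$ and $\alpha>(1/\tau-1/p)_+$.

For $\tau<p$, Ali and Nouy proved every rate below $\alpha$ in the number of
non-zero weights or of neurons, and every rate below $\alpha/2$ in the number of
all weights.

We show that the worst-case error with $n$ non-zero weights is of exact order
$(n\log n)^{-\alpha}$ in the whole range of parameters. With $n$ neurons, or
with $n^2$ weights, it is of exact order $n^{-\kappa}$, where
$\kappa=2\alpha-(1/\tau-\max\{1/p,1/2\})_+$. The latter holds outside an
explicit region of small smoothness, and in particular whenever $p\le2$,
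$p=\infty$ or $\alpha>1/\tau$. Inside this region we improve the known rates and
show that the formula for $\kappa$ can fail, but our bounds do not match.
\end{abstract}

\maketitle

\section{Introduction}

Writing the argument of a function in base $b$ turns the function into a tensor
of high order, which can then be compressed with a tensor network (TN). For the
tensor train (TT) format \cite{Oseledets}, this is the quantized tensor train
approximation of \cite{Khoromskij}. A basic question about any such tool is how
fast it converges on classical smoothness classes.

Ali and Nouy \cite{partI,partII} studied this question for three measures of
complexity: the number of neurons ($\mc N$), of weights ($\mc C$) and of non-zero
weights ($\mc S$). For $f\in\Bes$ and errors in $L^p$, their main theorems give
the respective bounds
\begin{equation}\label{eq:known}
\begin{array}{llll}
n^{-2\alpha},&n^{-\alpha},&n^{-\alpha},&\quad\text{if }\tau=p,\\[2pt]
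n^{-\alpha+\varepsilon},&n^{-\alpha/2+\varepsilon},&n^{-\alpha+\varepsilon},
&\quad\text{if }\tau<p,\ 1\le p<\infty,\ \alpha>1/\tau-1/p,
\end{array}
\end{equation}
for any $\varepsilon>0$. They are obtained by encoding spline approximations. The
same approach was extended to several variables in \cite{partIII} and applied to
statistical learning in \cite{MichelNouy}. Rank bounds for differentiable,
analytic and band-limited functions were later given in \cite{Lindsey}. To our
knowledge, the exponents in \eqref{eq:known} have not been improved.

In this work, we replace \eqref{eq:known} by two-sided estimates. Instead of
encoding a given spline exactly, we approximate the tensor of its coefficients
level by level, in a way that suits the measure of complexity.

Several ingredients have precedents. Distributing a budget over levels goes back
to Maiorov \cite{Maiorov}; for the level-wise quantization of Besov functions, see
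\cite{CDDD,Siegel}. Saving a logarithm by a dictionary of short patterns is
Lupanov's idea \cite{Lupanov}, which Yarotsky \cite{Yarotsky} used for ReLU
approximation of Lipschitz functions. The loss $(1/\tau-\max\{1/p,1/2\})_+$ is
familiar from Kashin's work on widths \cite{Kashin} and from Temlyakov's work on
bilinear approximation (\cite{Temlyakov}, see also \cite[Section 4]{Temlyakov26}).
The bilinear problem constrains one rank, whereas we must control all ranks of
a tensor of growing order at once. Random embeddings were used for entrywise
approximation of matrices in \cite{Srebro} and of tensor trains in
\cite{Budzinskiy}. The bound in \cite{Budzinskiy} involves a factorization
quasi-norm and an order-dependent constant, and we need an estimate of a
different form. Lower bounds by counting sign patterns originate in
\cite{Warren}; see \cite{MaiorovRatsaby,Siegel} for their use in $L^p$.

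The paper is organized as follows. Section \ref{sec:recall} fixes the notation and
Section \ref{sec:main} states the main results. In Section \ref{sec:encoding}, we
approximate finite tensors by sparse networks and by networks of low rank. In
Section \ref{sec:estimates}, we deduce the direct estimates and prove the lower
bounds. Section \ref{sec:roles} discusses sparse connectivity and what remains
open. The longer proofs are collected in the appendices.

\section{Recalling the Approximation Tool}\label{sec:recall}

We use the setting of \cite{partI,partII}, with a fixed base $b\ge2$ and a fixed
polynomial degree $m\in\N_0$. Constants implied by $\lesssim$, $\gtrsim$ and $\sim$
may depend on $b,m,\alpha,\tau,p,q$ and on auxiliary exponents such as
$\varepsilon$ or $\gamma$. They never depend on levels, ranks, complexities or
target functions.

\subsection{Tensorization}
Let $I_b:=\{0,\ldots,b-1\}$. For $j\in\N$, the map
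\[
t_{b,j}(i,y):=\sum_{\nu=1}^j i_\nu b^{-\nu}+b^{-j}y,
\qquad i=(i_1,\ldots,i_j)\in I_b^j,\quad y\in[0,1),
\]
is a bijection onto $[0,1)$. For a tensor $x\in\R^{I_b^j}$ and a function $g$ on
$[0,1)$, we write $x\otimes g$ for the function $t_{b,j}(i,y)\mapsto x(i)g(y)$.
For tensors and matrices, $\norm{\cdot}_p$ is always the entrywise
$\ell^p$-(quasi-)norm, without normalization. Thus
\begin{equation}\label{eq:cross}
\norm{x\otimes g}_p=b^{-j/p}\norm{x}_p\norm{g}_p .
\end{equation}

\subsection{Ranks and Tensor Trains}
For $x\in\R^{I_b^j}$, let $r_\nu(x)$ be the rank of $x$ viewed as a matrix with
row index $(i_1,\ldots,i_\nu)$ and column index $(i_{\nu+1},\ldots,i_j)$, and let
$\rk(x):=\max_\nu r_\nu(x)$. These ranks are subadditive, and
\begin{equation}\label{eq:trivial}
r_\nu(x)\le\min\{b^\nu,\,b^{j-\nu},\,\#\operatorname{supp}x\},
\qquad r_{\nu+1}(x)\le b\,r_\nu(x).
\end{equation}
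A TT representation of $x$ is a factorization $x(i)=v_1(i_1)\cdots v_j(i_j)$ with
matrices $v_\nu(i_\nu)\in\R^{r_{\nu-1}\times r_\nu}$ and $r_0=r_j=1$. Every
$x\neq0$ has one with $r_\nu=r_\nu(x)$, see \cite[Theorem 2.1]{Oseledets}.

We denote by $\nz(x)$ the least total number of non-zero matrix entries in a TT
representation of $x$. A representation is the same as a layered graph with
$r_\nu$ vertices in layer $\nu$, in which each non-zero entry of $v_\nu(i_\nu)$ is
a weighted edge with label $i_\nu$. The value $x(i)$ is the sum, over all paths
from source to sink with labels $i_1,\ldots,i_j$, of the products of the weights.
Connecting graphs in parallel or in series shows that $\nz(x+x')$ and
$\nz(x\otimes x')$ are at most $\nz(x)+\nz(x')$.

\subsection{Measures of Complexity}
Let $\phi(y)$ be the column vector formed by a basis of the polynomials $\Pol_m$.
A tensor network of depth $d\in\N$ represents the function
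\begin{equation}\label{eq:network}
\varphi(t_{b,d}(i,y))=v_1(i_1)\cdots v_d(i_d)\,v_{d+1}\,\phi(y),
\end{equation}
where $v_\nu(i_\nu)\in\R^{r_{\nu-1}\times r_\nu}$, $r_0=1$, $r_\nu\in\N$ and
$v_{d+1}\in\R^{r_d\times(m+1)}$. Its complexities are
\[
\cost_{\mc N}:=\sum_{\nu=1}^d r_\nu,\qquad
\cost_{\mc C}:=b\sum_{\nu=1}^d r_{\nu-1}r_\nu+(m+1)r_d,\qquad
\cost_{\mc S}:=\sum_{\nu=1}^{d+1}\#\operatorname{supp}v_\nu .
\]
For $\mc X\in\{\mc N,\mc C,\mc S\}$, the set $\Phi_n^{\mc X}$ consists of $0$ and of
all functions represented by a network with $\cost_{\mc X}\le n$. There is no
further restriction on the depth or on the weights. For some
$c=c(b,m)\in\N$,
\begin{equation}\label{eq:NC}
\Phi_n^{\mc N}\subset\Phi^{\mc C}_{cn^2},\qquad
\Phi_n^{\mc X}+\Phi_n^{\mc X}\subset\Phi_{cn}^{\mc X}.
\end{equation}
The first inclusion is immediate and the second is proved in \cite{partI}.

\subsection{Besov Spaces and Approximation Spaces}
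Let $\alpha>0$, $0<\tau,q\le\infty$ and $\bar m:=\lfloor\alpha\rfloor$. With
$\omega_{\bar m+1}$ the modulus of smoothness of order $\bar m+1$ on $[0,1)$, the
Besov space $\Bes$ has the (quasi-)norm
\[
\norm{f}_{\Bes}:=\norm{f}_\tau+
\Big(\int_0^1\big[h^{-\alpha}\omega_{\bar m+1}(f,h)_\tau\big]^q\,\frac{dh}{h}\Big)^{1/q},
\]
with a supremum if $q=\infty$. For $0<p\le\infty$ we set
\[
E_n^{\mc X}(f)_p:=\inf_{\varphi\in\Phi_n^{\mc X}}\norm{f-\varphi}_p,\qquad
\mc E_n^{\mc X}:=\sup\big\{E_n^{\mc X}(f)_p:\ \norm{f}_{\Bes}\le1\big\}.
\]
The approximation spaces $N^\gamma_q(L^p)$, $C^\gamma_q(L^p)$ and $S^\gamma_q(L^p)$
are quasi-normed by the $\ell^q$-norm of
$(n^{\gamma-1/q}E_{n-1}^{\mc X}(f)_p)_{n\ge1}$, for $\mc X=\mc N,\mc C,\mc S$.

\section{Main Results of This Work}\label{sec:main}

Throughout, $0<\tau,p,q\le\infty$, $\alpha>0$, $n\ge2$, and
\[
\delta:=\frac1\tau-\frac1p,\qquad s:=\alpha-\delta,\qquad
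\kappa:=2\alpha-\Big(\frac1\tau-\max\Big\{\frac1p,\frac12\Big\}\Big)_+ .
\]
The space $\Bes$ lies strictly above the critical embedding line if $s>0$. The
following statements summarize Theorems \ref{thm:directS}, \ref{thm:directN},
\ref{thm:lowerS}, \ref{thm:lowerN} and Proposition \ref{prop:critical}.

\begin{mainresult}[Exact Order for Sparse Networks]\label{main:S}
For every $\alpha>\delta_+$,
\[
\mc E_n^{\mc S}\sim(n\log n)^{-\alpha}.
\]
If $\alpha=\delta>0$, then $\mc E_n^{\mc X}\gtrsim1$ for all three measures of
complexity.
\end{mainresult}

For the other two measures we need the threshold
\[
\alpha_0:=\begin{cases}
\delta_+,&p\le\max\{2,\tau\},\\
\delta/(1-2/p),&2\le\tau<p,\\
\max\big\{\frac12,\ \delta+\min\{\frac1p,\frac12-\frac1p\}\big\},&\tau<2<p.
\end{cases}
\]
We always have $\delta_+\le\alpha_0\le1/\tau$, and $\alpha_0=\delta_+$ if $p\le2$,
$p\le\tau$ or $p=\infty$.

\begin{mainresult}[Exact Order for Neurons and Weights]\label{main:N}
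For every $\alpha>\alpha_0$,
\[
\mc E_n^{\mc N}\sim n^{-\kappa},\qquad \mc E_n^{\mc C}\sim n^{-\kappa/2}.
\]
\end{mainresult}

For $p>\max\{2,\tau\}$, we define in addition
\[
\kappa_-:=\min\Big\{\Big(2-\frac2p\Big)\alpha+s,\ \alpha+\max\Big\{2,\frac p2\Big\}s\Big\},
\qquad \kappa_+:=\frac p2(\alpha+s).
\]

\begin{mainresult}[Small Smoothness]\label{main:small}
Let $\max\{2,\tau\}<p<\infty$ and $\delta<\alpha\le\alpha_0$. For every
$\gamma<\min\{\kappa,\kappa_-\}$,
\[
n^{-\min\{\kappa,\kappa_+\}}\lesssim\mc E_n^{\mc N}\lesssim n^{-\gamma},\qquad
n^{-\min\{\kappa,\kappa_+\}/2}\lesssim\mc E_n^{\mc C}\lesssim n^{-\gamma/2}.
\]
In particular, Main Result \ref{main:N} does not extend to all $\alpha>\delta_+$.
For instance, $\kappa_+=3\alpha-\frac14<\kappa$ if $\tau=2$, $p=3$ and
$\frac16<\alpha<\frac14$.
\end{mainresult}

These results compare with \eqref{eq:known} as follows.
\begin{itemize}
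\item For $\Phi_n^{\mc S}$, the loss $n^\varepsilon$ becomes a gain
$(\log n)^{-\alpha}$, and this gain is optimal. It is an improvement even for
$\tau=p$.
\item For $\Phi_n^{\mc N}$ and $\tau<p$, the bounds \eqref{eq:known} and the Sobolev
embedding give at best the exponent $\max\{\alpha,2s\}$. Since
$\kappa\ge\alpha+s$ and $\kappa_->\alpha+s$, we always obtain at least
$\alpha+s$, which is strictly larger. The same holds for $\Phi_n^{\mc C}$ with all
exponents halved.
\item The results include $p=\infty$ and $p<1$, and they do not depend on $q$ or
$m$. Hence they also hold for the Sobolev spaces $W^{\alpha,\tau}$,
$\alpha\in\N$, $\tau\ge1$, which lie between $B^\alpha_{\tau,1}$ and
$B^\alpha_{\tau,\infty}$.
\end{itemize}

\section{Encoding Coefficient Tensors}\label{sec:encoding}

In this section, we approximate a single tensor $x\in\R^{I_b^j}$, $j\in\N$. In
Section \ref{sec:estimates}, $x$ will hold the coefficients of a function on level
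$j$.

\subsection{Sparse Networks}
One path per element encodes the indicator of a set $A\subset I_b^j$ with $j\,\#A$
edges. If $A$ is not too thin, far fewer than $\#A$ edges suffice.

\begin{lemma}[Complexity for Encoding Sets]\label{lem:sets}
Let $a\ge0$ and $A\subset I_b^j$ with $\#A\le b^{j-a}$. Then
\[
\nz(\one_A)\lesssim(1+a)^2\,\frac{b^{j-a}}{j}.
\]
\end{lemma}
\begin{proof}
If $1+a>j/10$, use $\nz(\one_A)\le j\,\#A$. Otherwise, let
$w:=\lfloor j/(10(1+a))\rfloor\ge1$ and define $\ell\in\N$ by
$wb^a<b^\ell\le wb^{a+1}$. Then $b^\ell\le(j/10)b^{j/10}\le b^{j/5}$, so $\ell<j$.
Let $\mc D$ be the family of non-empty subsets of $I_b^\ell$ with at most $w$
elements. It satisfies
\[
\#\mc D\le(eb^\ell/w)^w\le b^{(a+3)w}\le b^{3j/10}.
\]
For each $v\in I_b^{j-\ell}$, partition
$A_v:=\{v'\in I_b^\ell:(v,v')\in A\}$ into at most $1+\#A_v/w$ members of $\mc D$.

We build a graph in which all weights equal one. The layers $0,\ldots,j-\ell-1$
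form the complete $b$-ary tree, whose vertices are the words of these lengths.
Layer $j-\ell$ has one vertex for each $P\in\mc D$. For each $v\in I_b^{j-\ell}$ and
each part $P$ of $A_v$, an edge with label $v_{j-\ell}$ joins
$(v_1,\ldots,v_{j-\ell-1})$ to $P$. Finally, $P$ is joined to the sink by one path
of length $\ell$ for each word in $P$. This graph represents $\one_A$, and so
\[
\nz(\one_A)\le b^{j-\ell}+\Big(b^{j-\ell}+\frac{\#A}{w}\Big)+w\ell\,\#\mc D
\le\frac{3b^{j-a}}{w}+j^2b^{3j/10}.
\]
The claim follows from $1/w\le20(1+a)/j$ and $b^{j-a}\ge b^{9j/10}$.
\end{proof}

\begin{proposition}[Sparse Approximation of $\ell^\tau$-Balls]\label{prop:sparse}
Let $\tau<p$, $a\in\R$ and $K:=b^{j-a}$. For every $x\in\R^{I_b^j}$ with
$\norm{x}_\tau\le1$, there is a tensor $z$ with
\[
\norm{x-z}_p\le K^{-\delta},\qquad
\nz(z)\lesssim(1+|a|)^2\,\frac{\min\{K,b^j\}}{j}.
\]
\end{proposition}
\begin{proof}
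Let $\lambda:=K^{-1/\tau}$ and
$z(i):=\lambda\sign(x(i))\lfloor|x(i)|/\lambda\rfloor$. Then
$|x(i)-z(i)|\le\min\{|x(i)|,\lambda\}$, so that
$\norm{x-z}_p\le\lambda^{1-\tau/p}=K^{-\delta}$. Binary expansion gives a finite sum
\[
z=\lambda\sum_{h\ge0}2^h\big(\one_{A_h^+}-\one_{A_h^-}\big),
\qquad A_h^\pm\subset\{i:|x(i)|\ge2^h\lambda\}.
\]
Since $\#A_h^\pm\le\min\{b^j,2^{-h\tau}K\}$, Lemma \ref{lem:sets} applies with
$a_h:=(a+h\tau\log_b2)_+$. It remains to note that
$\sum_{h\ge0}(1+a_h)^2b^{-a_h}\lesssim(1+|a|)^2b^{-a_+}$.
\end{proof}

\subsection{Networks of Low Rank}
In this subsection, $r$ is a real number and
\[
M:=b^j,\qquad1\le r\le\sqrt M,\qquad Q:=M/r^2.
\]
Ranks at most $r$ allow one to keep $r$ entries of $x$. For $p>2$, it is often
better to spread the error over all entries. We give two estimates of this kind.
The first is an analogue of Kashin's theorem for tensor trains.

\begin{lemma}[Kashin-Type Estimate]\label{lem:kashin}
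Let $\varepsilon>0$. For every $x\in\R^{I_b^j}$, there is a tensor $z$ with
\[
\rk(z)\lesssim r,\qquad\norm{x-z}_\infty\lesssim Q^\varepsilon r^{-1}\norm{x}_2 .
\]
\end{lemma}
\begin{proof}See Appendix \ref{app:encoding}.\end{proof}

\begin{lemma}[Slice-Wise Estimate]\label{lem:slices}
Let $2<p<4$. For every $x\in\R^{I_b^j}$, there is a tensor $z$ with
\[
\rk(z)\le2r,\qquad\norm{x-z}_p\lesssim Q^{1/2-1/p}r^{-1/2}\norm{x}_{p/2}.
\]
\end{lemma}
\begin{proof}See Appendix \ref{app:encoding}.\end{proof}

We call $\gamma$ \emph{admissible} if $0<\gamma\le\kappa$ and, in the case
$p>\max\{2,\tau\}$, also $\gamma<\kappa_-$. Choosing the best method for each range
of magnitudes of the entries yields the following.

\begin{proposition}[Low-Rank Approximation of $\ell^\tau$-Balls]\label{prop:rank}
Let $\tau\le p$, $s>0$, and let $\gamma$ be admissible. There is an $\eta>0$ such
that, for all $j$, all $1<r\le\sqrt M$ and all $x\in\R^{I_b^j}$ with
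$\norm{x}_\tau\le1$, some tensor $z$ satisfies
\[
\rk(z)\lesssim r,\qquad M^{-s}\norm{x-z}_p\lesssim r^{-\gamma}Q^{-\eta}.
\]
\end{proposition}
\begin{proof}See Appendix \ref{app:encoding}.\end{proof}

\section{Direct and Lower Estimates}\label{sec:estimates}

\subsection{Direct Estimates}
The next lemma transfers the results of Section \ref{sec:encoding} to functions. As
in \cite{partII}, additional depth compensates for the fixed degree $m$.

\begin{lemma}[Multilevel Reduction]\label{lem:reduction}
Let $\tau\le p$, $s>0$, $\rho:=\min\{1,p\}$ and $j_*\in\N$. Suppose that, for
$1\le j\le j_*$, every $x\in\R^{I_b^j}$ with $\norm{x}_\tau\le1$ has an approximation
$z$ with
\[
b^{-js}\norm{x-z}_p\le\varepsilon_j,\qquad\nz(z)\le n_j.
\]
Then, for some $n\lesssim j_*^2+\sum_{j\le j_*}n_j$,
\[
(\mc E_n^{\mc S})^\rho\lesssim b^{-\rho sj_*}+\sum_{j\le j_*}\varepsilon_j^\rho .
\]
The same holds for $\mc E_n^{\mc N}$ if $\nz(z)$ is replaced by $\sum_{\nu<j}r_\nu(z)$.
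\end{lemma}
\begin{proof}See Appendix \ref{app:estimates}.\end{proof}

For $s>0$ we have $\Bes\hookrightarrow L^p$, so it suffices to prove the direct
estimates for large $n$.

\begin{theorem}[Jackson Inequality for $\Phi_n^{\mc S}$]\label{thm:directS}
If $\alpha>\delta_+$, then $\mc E_n^{\mc S}\lesssim(n\log n)^{-\alpha}$.
\end{theorem}
\begin{proof}
Decreasing $\tau$ enlarges the Besov space, so we may assume $0<\delta<\alpha$. Let
$J\in\N$ and $j_*:=\lceil\alpha J/s\rceil$. On level $j=J+t$, apply Proposition
\ref{prop:sparse} with
\[
K=b^{J-\beta t},\qquad a=(1+\beta)t,\qquad
\beta:=\begin{cases}s/(2\delta),&t\ge0,\\2s/\delta,&t<0.\end{cases}
\]
Since $J\le j(1+|t|)$, we obtain
\[
\varepsilon_j=b^{-js}K^{-\delta}\le b^{-\alpha J}b^{-s|t|/2},\qquad
n_j\lesssim(1+|t|)^3\,b^{-\min\{1,\beta\}|t|}\,\frac{b^J}{J}.
\]
Summing over $t$, Lemma \ref{lem:reduction} gives
$\mc E_n^{\mc S}\lesssim b^{-\alpha J}$ whenever $n\ge C_0b^J/J$, for a constant
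$C_0$. For large $n$, the largest such $J$ satisfies $b^J\gtrsim n\log n$.
\end{proof}

\begin{theorem}[Jackson Inequality for $\Phi_n^{\mc N}$ and $\Phi_n^{\mc C}$]\label{thm:directN}
If $\alpha>\delta_+$ and $\gamma$ is admissible, then
\[
\mc E_n^{\mc N}\lesssim n^{-\gamma},\qquad\mc E_n^{\mc C}\lesssim n^{-\gamma/2}.
\]
If $\alpha>\alpha_0$, then $\gamma=\kappa$ is admissible.
\end{theorem}
\begin{proof}
If $\tau>p$, we replace $\tau$ by $p$, which leaves $\kappa=2\alpha$ unchanged. Take
$\eta$ from Proposition \ref{prop:rank} and fix $0<\beta\le1/2$ with
$\gamma\beta\le\eta/2$ and $\beta(1+\gamma/s)<1$. Let $J\in\N$,
$j_*:=2J+\lceil\gamma J/s\rceil$, and write $j=2J+t$ for $1\le j\le j_*$.

For $t<0$, we take $z=x$. For $t\ge0$, we apply Proposition \ref{prop:rank} with
$r=b^{J-\beta t}$. Here $r>1$ because $t\le(1+\gamma/s)J$, and $Q\ge b^t$. In both
cases,
\[
b^{-js}\norm{x-z}_p\lesssim b^{-\gamma J}b^{-\eta|t|/2},\qquad
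\rk(z)\lesssim b^{J-\beta|t|}.
\]
We use this rank bound for the at most $2|t|+1$ indices $\nu$ with
$|\nu-j/2|\le|t|$. For the others we use $r_\nu(z)\le b^{j/2-|\nu-j/2|}$ from
\eqref{eq:trivial}. This gives
\[
\sum_{\nu<j}r_\nu(z)\lesssim(1+|t|)\,b^{J-\beta|t|}+b^{J-|t|/2}.
\]
By Lemma \ref{lem:reduction}, $\mc E_n^{\mc N}\lesssim b^{-\gamma J}$ whenever
$n\ge C_0b^J$. This is the first estimate, and the second follows from
\eqref{eq:NC}.

It remains to check that $\kappa<\kappa_-$ if $p>\max\{2,\tau\}$ and
$\alpha>\alpha_0$. For $\tau\ge2$, we have $\kappa=2\alpha$, and $\alpha>\alpha_0$ means
$s>2\alpha/p$. Hence both terms in $\kappa_-$ exceed $2\alpha$. For $\tau<2$, we have
$\kappa=\alpha+s+\frac12-\frac1p$. The first term in $\kappa_-$ exceeds $\kappa$
because $\alpha>\frac12$, and the second because
$s>\min\{\frac1p,\frac12-\frac1p\}$.
\end{proof}

\begin{corollary}[Direct Embeddings]\label{cor:embed}
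We have
\[
\Bes\hookrightarrow S^\alpha_q(L^p)\quad\text{for }\alpha>\delta_+,\qquad
\Bes\hookrightarrow N^\kappa_q(L^p)\hookrightarrow C^{\kappa/2}_q(L^p)
\quad\text{for }\alpha>\alpha_0.
\]
\end{corollary}
\begin{proof}
Choose $\alpha_1<\alpha_2$ in the respective range with mean $\alpha$, and let
$\kappa_1<\kappa_2$ be the corresponding exponents, whose mean is $\kappa$. By
\eqref{eq:NC} and Theorem \ref{thm:directN},
$E^{\mc N}_{cn}(f)_p\lesssim n^{-\kappa_1}K(f,n^{\kappa_1-\kappa_2})$, where $K$ is the
$K$-functional of $(B^{\alpha_1}_{\tau,\infty},B^{\alpha_2}_{\tau,\infty})$. The identity
$(B^{\alpha_1}_{\tau,\infty},B^{\alpha_2}_{\tau,\infty})_{1/2,q}=\Bes$ from
\cite{DeVorePopov} gives the embedding into $N^\kappa_q(L^p)$. The same argument with
Theorem \ref{thm:directS} applies to $S^\alpha_q(L^p)$. The last embedding follows
from \eqref{eq:NC}.
\end{proof}

\subsection{Lower Estimates}
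Fix $\psi\in C_c^\infty((0,1))$ with $\psi=1$ on $[\frac13,\frac23]$. For a function
$\varphi$, a level $j$ and $y\in[0,1)$, let $\varphi^{j,y}\in\R^{I_b^j}$ be the tensor
of samples $\varphi^{j,y}(i):=\varphi(t_{b,j}(i,y))$.

\begin{lemma}[Test Functions]\label{lem:test}
For $0\ne x\in\R^{I_b^j}$, we have
$\norm{x\otimes\psi}_{\Bes}\lesssim b^{j(\alpha-1/\tau)}\norm{x}_\tau$ and
\[
\mc E_n^{\mc X}\gtrsim\frac{b^{-js}}{\norm{x}_\tau}\,
\inf\big\{\norm{x-\varphi^{j,y}}_p:\ \varphi\in\Phi_n^{\mc X},\ y\in[0,1)\big\}.
\]
\end{lemma}
\begin{proof}See Appendix \ref{app:estimates}.\end{proof}

The sign pattern of $z\in\R^M$ is $(\sign z_i)_i\in\{-1,0,1\}^M$. We use Warren's
theorem in the following form.

\begin{theorem}[{\cite{Warren}, \cite[Corollary 2.1]{GoldbergJerrum}}]\label{thm:warren}
Let $1\le k\le M$ and $D\ge1$. The image of a polynomial map $\R^k\to\R^M$ of degree
at most $D$ has at most $(8eDM/k)^k$ sign patterns.
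\end{theorem}

\begin{lemma}[Few Sign Patterns]\label{lem:signs}
Let $M=b^j$. If the tensors $\varphi^{j,y}$, with $\varphi\in\Phi_n^{\mc X}$ and
$y\in[0,1)$, have fewer than $e^{M/8}$ sign patterns in total, then
$\mc E_n^{\mc X}\gtrsim M^{-\alpha}$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, a uniformly random $x\in\{-1,1\}^{I_b^j}$ differs from a
fixed pattern in fewer than $M/4$ entries with probability at most $e^{-M/8}$. Hence
some $x$ differs from each of the patterns in at least $M/4$ entries. Then
$\norm{x-\varphi^{j,y}}_p\ge(M/4)^{1/p}$ for all $\varphi$ and $y$, while
$\norm{x}_\tau=M^{1/\tau}$. Apply Lemma \ref{lem:test}.
\end{proof}

\begin{theorem}[Lower Bound for $\Phi_n^{\mc S}$]\label{thm:lowerS}
If $\alpha>\delta_+$, then $\mc E_n^{\mc S}\gtrsim(n\log n)^{-\alpha}$.
\end{theorem}
\begin{proof}
By monotonicity, we may assume that $n$ is large. Let $\varphi\neq0$ be given by
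\eqref{eq:network} with at most $n$ non-zero weights. Every $v_\nu$ is non-zero, so
$d<n$. After deleting the vertices without an incoming edge in the layers
$1,\ldots,d$, we have $r_\nu\le n$. After padding with zeros, we have $r_\nu=n$ for
$1\le\nu\le d$. There are then at most $bn^3+(m+1)n$ positions for weights. Hence
there are at most $e^{Cn\log n}$ choices for $d$, for the positions of the non-zero
weights, and for the first $n$ digits of $y$.

Fix such a choice and a level $j$ with $n<M=b^j\le n^2$. For each $i\in I_b^j$, the
first $d$ digits of $t_{b,j}(i,y)$ are now fixed, and its local coordinate on level
$d$ is an affine function of $y$. So each entry of $\varphi^{j,y}$ is a polynomial of
degree at most $n+m$ in $n+1$ variables, namely the weights and $y$. By Theorem
\ref{thm:warren}, the total number of sign patterns is at most $e^{C_1n\log n}$,
where $C_1\ge1$ depends only on $b$ and $m$.

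Take the least $j$ with $b^j>8C_1n\log n$. For large $n$ it satisfies
$n<b^j\le n^2$, and Lemma \ref{lem:signs} gives the claim.
\end{proof}

For the other two measures we also test with the identity matrix. The trace
argument in (ii) below is standard, see \cite{Alon}.

\begin{lemma}[Approximation of the Identity]\label{lem:identity}
Let $Y\in\R^{L\times L}$ have rank at most $R$.
\begin{enumerate}[label=(\roman*)]
\item If $L\ge2R$, then $\norm{\mathrm{Id}-Y}_p\gtrsim L^{1/p}$ for $p\le2$, and
$\norm{\mathrm{Id}-Y}_p\gtrsim L^{2/p-1/2}$ for $p\ge2$.
\item If $2<p<\infty$ and $L>(9R)^{p/2}$, then
$\norm{\mathrm{Id}-Y}_p\ge\frac12L^{1/p}$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{app:estimates}.\end{proof}

\begin{theorem}[Lower Bound for $\Phi_n^{\mc N}$ and $\Phi_n^{\mc C}$]\label{thm:lowerN}
Let $\alpha>\delta_+$ and $\mc E\in\{\mc E_n^{\mc N},\mc E_{n^2}^{\mc C}\}$. Then
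$\mc E\gtrsim n^{-\kappa}$. If $\max\{2,\tau\}<p<\infty$, then also
$\mc E\gtrsim n^{-\kappa_+}$.
\end{theorem}
\begin{proof}
Let $\varphi\in\Phi_n^{\mc N}\cup\Phi_{n^2}^{\mc C}$ be given by \eqref{eq:network}, and
let $R_\nu$ be the dimension of the span of the functions
$\varphi(t_{b,\nu}(i,\cdot))$, $i\in I_b^\nu$. For $\nu\le d$, we have $R_\nu\le r_\nu$ and
$R_\nu\le br_{\nu-1}$. Thus $R_\nu\le\cost_{\mc N}$ and $R_\nu^2\le\cost_{\mc C}$. For
$\nu>d$, we have $R_\nu\le m+1$. Consequently, for any $\nu$, with $j:=2\nu$ and
$L:=b^\nu$, every $\varphi^{j,y}$ is an $L\times L$ matrix of rank at most
$R:=\max\{n,m+1\}$.

Such matrices form the image of a quadratic map in $2RL$ variables. If $L/R$ exceeds
a large constant, Theorem \ref{thm:warren} bounds the number of their sign patterns
by $(8eL/R)^{2RL}<e^{L^2/8}$. Choosing such an $L\sim n$, Lemma \ref{lem:signs} gives
$\mc E\gtrsim n^{-2\alpha}$.

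Next, Lemma \ref{lem:test} with $x=\mathrm{Id}$ gives
\[
\mc E\gtrsim L^{-2s-1/\tau}\inf_{\operatorname{rank}Y\le R}\norm{\mathrm{Id}-Y}_p .
\]
With $2R\le L\sim n$, Lemma \ref{lem:identity} (i) yields
$\mc E\gtrsim n^{-2\alpha+1/\tau-\max\{1/p,1/2\}}$. Together with the previous bound,
this is $\mc E\gtrsim n^{-\kappa}$. With $(9R)^{p/2}<L\sim n^{p/2}$, Lemma
\ref{lem:identity} (ii) yields $\mc E\gtrsim L^{-2s-\delta}\sim n^{-\kappa_+}$.
\end{proof}

In particular, none of the exponents $\alpha$, $\kappa$ and $\kappa/2$ of the
approximation spaces in Corollary \ref{cor:embed} can be increased. Finally, we show
that the assumption $s>0$ cannot be dropped.

\begin{proposition}[No Rate on the Critical Line]\label{prop:critical}
If $\alpha=\delta>0$, then $\mc E_n^{\mc X}\gtrsim1$ for
$\mc X\in\{\mc N,\mc C,\mc S\}$.
\end{proposition}
\begin{proof}
A non-zero $\varphi\in\Phi_n^{\mc X}$ is represented with depth at most $n$, so it is
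a polynomial of degree at most $m$ on $[0,b^{-n})$. Let $f:=b^{n/p}\psi(b^n\cdot)$,
extended by zero. Then $\norm{f}_{\Bes}\lesssim1$ by Lemma \ref{lem:test}, whereas
$E_n^{\mc X}(f)_p\ge\inf_{P\in\Pol_m}\norm{\psi-P}_p>0$.
\end{proof}

\section{The Roles of Sparse Connectivity and Small Smoothness}\label{sec:roles}

On the basis of upper bounds, it was argued in \cite[Section 6]{partII} that sparse
connectivity is needed to reach the rate $\alpha$ of free knot splines. Theorem
\ref{thm:lowerN} proves this for $\tau<\min\{2,p\}$, where $\kappa/2<\alpha$. For
$2\le\tau<p$ and $\alpha>\alpha_0$, however, fully connected networks already attain
the rate $\alpha$. For example, $W^{1,2}$ is approximated in $L^\infty$ with error of
exact order $n^{-1}$ in the number of weights.

Sparsity still gains the factor $(\log n)^{-\alpha}$ over the order $n^{-\alpha}$ of
the continuous nonlinear widths \cite{DHM}. There is no conflict, because the
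networks of Lemma \ref{lem:sets} store information in the positions of their edges,
and these depend discontinuously on the target function.

The only case left open is that of $\Phi_n^{\mc N}$ and $\Phi_n^{\mc C}$ with
$\max\{2,\tau\}<p<\infty$ and $\delta<\alpha\le\alpha_0$. Main Result \ref{main:small}
shows that a different regime does occur there. Indeed, $\kappa_+<\kappa$ whenever
$2\le\tau<p<4$ and $\alpha$ is close to $\delta$. We do not know the exact order in
this region, and we do not claim that $\alpha_0$ is the smallest possible threshold.
Our lower bounds for these two tools use only one of the ranks $r_\nu$, and a
complete answer may require using several of them together.

\appendix

\section{Proofs for Section \ref{sec:encoding}}\label{app:encoding}

Let $2\le u<\infty$, and write $\norm{Z}_{L^u}:=(\Ex|Z|^u)^{1/u}$ for a random variable
$Z$. A \emph{sign vector} is a vector of independent uniform signs. For independent
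sign vectors $\xi^1,\ldots,\xi^k$ and a fixed tensor $a$,
\begin{equation}\label{eq:khintchine}
\norm{\langle a,\xi^1\otimes\cdots\otimes\xi^k\rangle}_{L^u}\le u^{k/2}\norm{a}_2 .
\end{equation}
For $k=1$ this is Khintchine's inequality. The general case follows by induction,
using Minkowski's inequality in $L^{u/2}$. Symmetrization and the same two
inequalities give, for independent copies $Z_1,\ldots,Z_R$ of $Z$,
\begin{equation}\label{eq:mean}
\Big\|\frac1R\sum_{c=1}^RZ_c-\Ex Z\Big\|_{L^u}\le2\sqrt{u/R}\,\norm{Z}_{L^u}.
\end{equation}
In the next two proofs, $\nu_0:=\lfloor\log_br\rfloor$. Thus $b^{\nu_0}\le r$ and
$1\le b^{j-2\nu_0}\le b^2Q$. Words of length zero are allowed.

\begin{proof}[Proof of Lemma \ref{lem:kashin}]
We may assume $\varepsilon\le1/2$ and $\norm{x}_2=1$. Let $u:=2+2/\varepsilon$ and fix
$\ell\in\N$ with $u^{u/2}\le b^\ell$.

\emph{Step 1: construction.} Let $h:=\lceil(j-2\nu_0)/\ell\rceil$. Choose integers
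$\nu_0<\cdots<\nu_h=j-\nu_0$ with gaps at most $\ell$, and set $\nu_{h+1}:=j$. A word
$w$ of length $\nu_l$, $0\le l\le h$, is called \emph{light} if
$\norm{x(w,\cdot)}_2^2\le1/r$. For each $l$, at most $r$ words of length $\nu_l$ are
not light.

Let $R:=\lceil r\rceil$. For $1\le c\le R$ and $0\le l\le h$, take independent sign
vectors $\xi_c^l$ indexed by the digits $(i_{\nu_l+1},\ldots,i_{\nu_{l+1}})$, and put
$g_c^l:=\xi_c^l\otimes\cdots\otimes\xi_c^h$. For each light word $w$ of length $\nu_l$
that has no shorter light prefix, define
\[
z(w,\cdot):=\frac1R\sum_{c=1}^R\langle x(w,\cdot),g_c^l\rangle\,g_c^l .
\]
On the indices without a light prefix, set $z:=x$.

\emph{Step 2: ranks.} If $w'$ is any light word of length $\nu_l$, the product
structure of the $g_c^{l'}$, $l'\le l$, shows that $z(w',\cdot)$ lies in the span of
$g_1^l,\ldots,g_R^l$. Hence $r_{\nu_l}(z)\le R+r\le3r$. By \eqref{eq:trivial},
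$r_\nu(z)\le3b^\ell r$ for $\nu_0\le\nu\le\nu_h$, and $r_\nu(z)\le b^{\nu_0}\le r$ for all
other $\nu$.

\emph{Step 3: error in $\ell^u$.} The entries of $g_c^l$ are orthonormal random
variables of modulus one. Therefore $\Ex z=x$, and \eqref{eq:khintchine} and
\eqref{eq:mean} give, for every $i$,
\[
\norm{z(i)-x(i)}_{L^u}\le2\sqrt{u/R}\;u^{(h+1)/2}r^{-1/2}\le2u^{h/2+1}r^{-1}.
\]
We have $u^{uh/2}\le b^{\ell h}\le b^{\ell+2}Q$ and $M=Qr^2$. Summing over $i$, we find
a realization with
\[
\norm{x-z}_u^u\le C_1Q^2r^{2-u},\qquad C_1=C_1(b,\varepsilon).
\]

\emph{Step 4: error in $\ell^\infty$.} We truncate and iterate, as in \cite{LV}. Let
$\lambda:=(64C_1Q^2)^{1/(u-2)}/r=C_2Q^\varepsilon/r$. Let $x'$ consist of the entries of
$x-z$ of modulus larger than $\lambda$, and let $e$ consist of the others. Then
$\norm{x'}_2^2\le\lambda^{2-u}\norm{x-z}_u^u\le1/64$. We have obtained
\[
x=z+e+x',\qquad\rk(z)\le3b^\ell r,\qquad
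\norm{e}_\infty\le C_2Q^\varepsilon r^{-1}\norm{x}_2,\qquad
\norm{x'}_2\le\tfrac18\norm{x}_2 .
\]
By homogeneity, such a decomposition exists for every $x$ and every
$r\in[1,\sqrt M]$. We apply it to the successive remainders with $2^{-k}r$ in place
of $r$, and hence $4^kQ$ in place of $Q$, for $k=0,\ldots,k_*-1$. Here $k_*$ is the
least integer with $2^{k_*}>r$. The sum of the low-rank terms has ranks at most
$6b^\ell r$, and its distance from $x$ in $\ell^\infty$ is at most
\[
C_2Q^\varepsilon r^{-1}\sum_{k\ge0}4^{k\varepsilon}2^k8^{-k}+8^{-k_*}
\le(2C_2+1)\,Q^\varepsilon r^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slices}]
We first show that, for every matrix $X$ and every $R\in\N_0$, there is a matrix $Y$
with
\begin{equation}\label{eq:matrix}
\operatorname{rank}Y\le2R,\qquad\norm{X-Y}_p\lesssim(R+1)^{-1/2}\norm{X}_{p/2}.
\end{equation}
For $R=0$, take $Y=0$. Let $R\ge1$. We may assume that $X$ has no zero rows or
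columns. Let $a_i$ and $a_k'$ be the Euclidean norms of row $i$ and of column $k$.
Let $X'$ retain the entries $X_{ik}$ with $a_i\le a_k'$. With independent sign vectors
$\xi_1,\ldots,\xi_R$, put
\[
Y'_{ik}:=\frac1R\sum_{c=1}^R
\Big(\sum_l\frac{X'_{il}\,\xi_c(l)}{\sqrt{a_l'}}\Big)\sqrt{a_k'}\,\xi_c(k).
\]
Then $\operatorname{rank}Y'\le R$ and $\Ex Y'=X'$. By the choice of $X'$, we have
$\sum_l(X'_{il})^2/a_l'\le a_i$. So \eqref{eq:khintchine} and \eqref{eq:mean} give
$\norm{Y'_{ik}-X'_{ik}}_{L^p}\le2p\,(a_ia_k'/R)^{1/2}$. As $p/2<2$, the Euclidean norm
of a vector is at most its $\ell^{p/2}$-norm, and therefore
\[
\Ex\norm{X'-Y'}_p^p\lesssim R^{-p/2}\sum_ia_i^{p/2}\sum_k(a_k')^{p/2}
\le R^{-p/2}\norm{X}_{p/2}^p .
\]
The same argument with rows and columns exchanged applies to $X-X'$. This proves
\eqref{eq:matrix}.

Now let $\norm{x}_{p/2}=1$. For $w\in I_b^{j-2\nu_0}$, consider the slice
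$X_w(i,k):=x(i,w,k)$ with $i,k\in I_b^{\nu_0}$. The numbers
$\mu_w:=\norm{X_w}_{p/2}^{p/2}$ sum to one. Let $Y_w$ be given by \eqref{eq:matrix}
with $R=\lfloor r\mu_w\rfloor$, and set $z(i,w,k):=Y_w(i,k)$. For
$\nu_0\le\nu\le j-\nu_0$, we have $r_\nu(z)\le\sum_w\operatorname{rank}Y_w\le2r$. The other
ranks are at most $b^{\nu_0}\le r$. Finally, H\"older's inequality gives
\[
\norm{x-z}_p^p\lesssim\sum_{w:\,\mu_w>0}(r\mu_w)^{-p/2}\mu_w^2
=r^{-p/2}\sum_w\mu_w^{2-p/2}\le r^{-p/2}(b^2Q)^{p/2-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Order the entries of $x$ by decreasing modulus. For $0\le K<K'\le\infty$, let
$x_{(K,K']}$ retain the entries whose position in this order lies in $(K,K']$. The
entry in position $l$ has modulus at most $l^{-1/\tau}$. Together with H\"older's
inequality, this gives, for $K>0$,
\begin{equation}\label{eq:segment}
\norm{x_{(K,K']}}_u\le\begin{cases}K^{1/u-1/\tau},&u\ge\tau,\\
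(K')^{1/u-1/\tau},&u<\tau.\end{cases}
\end{equation}
By \eqref{eq:trivial}, $\rk(x_{(0,r]})\le r$. If $p\le\max\{2,\tau\}$, then
$\kappa=2s+\delta$, and $z:=x_{(0,r]}$ satisfies
$M^{-s}\norm{x-z}_p\le r^{-2s-\delta}Q^{-s}$, as required.

Let now $p>\max\{2,\tau\}$ and $0<\eta<s/2$. Define
\[
\Lambda_p:=1,\qquad\Lambda_2:=M^{1/p}r^{-1},\qquad\text{and, only if }p<4,\quad
\Lambda_{p/2}:=Q^{1/2-1/p}r^{-1/2}.
\]
For each of these two or three exponents $u$, every tensor $x'$ has an approximation
$z'$ with $\rk(z')\lesssim r$ and
$\norm{x'-z'}_p\lesssim Q^\eta\Lambda_u\norm{x'}_u$. This follows, respectively, by
taking $z'=0$, from Lemma \ref{lem:kashin}, and from Lemma \ref{lem:slices}.

Let $H(K):=\min_u\Lambda_uK^{1/u}$. We split $(r,\infty)$ into at most three intervals,
on the closure of each of which a single $u$ attains the minimum. On the unbounded
interval, $u=p>\tau$. We keep $x_{(0,r]}$, and for each interval we approximate the
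corresponding part of $x$ by the method with its exponent $u$. By
\eqref{eq:segment}, the sum $z$ of these terms satisfies
\[
\rk(z)\lesssim r,\qquad\norm{x-z}_p\lesssim Q^\eta\sup_{K\ge r}K^{-1/\tau}H(K).
\]
Write $K=r^k$ and $Q=r^t$, with $k\ge1$ and $t\ge0$. Then
$M^{-s}\norm{x-z}_p\lesssim Q^{-\eta}\sup_{k\ge1}r^{-\Psi(k,t)}$, where
\begin{gather*}
\Psi(k,t):=2s+(s-2\eta)t+\frac k\tau-\min_l\ell_l(k,t),\\
\ell_0:=\frac kp,\qquad\ell_1:=\frac{2+t}p-1+\frac k2,\qquad
\ell_2:=\Big(\frac12-\frac1p\Big)t-\frac12+\frac{2k}p,
\end{gather*}
and $\ell_2$ is present only if $p<4$. It remains to show that $\Psi\ge\gamma$ on the
quadrant $\{k\ge1,\,t\ge0\}$ when $\eta$ is small.

The quadrant splits into convex polyhedral regions according to which $\ell_l$ is
smallest. On each of them $\Psi$ is affine, and it is bounded below because
$\Psi\ge\delta k$. Hence its minimum is attained at a vertex of one of the regions.
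The vertices can be read off from
\begin{gather*}
\ell_0-\ell_1=(2-k)\Big(\frac12-\frac1p\Big)-\frac tp,\qquad
\ell_0-\ell_2=(1-t)\Big(\frac12-\frac1p\Big)-\frac{k-1}p,\\
\ell_1-\ell_2=\Big(\frac2p-\frac12\Big)(1+t-k).
\end{gather*}
They are listed below with the corresponding values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
(k,t)&\text{vertex for}&\Psi(k,t)+2\eta t\\\hline
(1,0)&2<p\le\infty&2\alpha-1/\tau+1/2\\
(2,0)&2<p\le\infty&2\alpha\\
(2-2/p,\,1-2/p)&2<p<4&(2-2/p)\alpha+s\\
(1,1)&2<p<4&\alpha+2s\\
(1,\,p/2-1)&4\le p<\infty&\alpha+ps/2
\end{array}
\]
In the first two rows, $t=0$ and $\Psi\ge\kappa\ge\gamma$. In the others,
$\Psi\ge\kappa_--2\eta t$, which exceeds $\gamma$ for small $\eta$.
\end{proof}

\section{Proofs for Section \ref{sec:estimates}}\label{app:estimates}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Let $\norm{f}_{\Bes}\le1$. We use the classical consequence of Whitney's theorem that,
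for every $0<\tau\le\infty$, there is a piecewise polynomial $P_j$ of degree at most
$\bar m$ on the uniform partition into $b^j$ intervals with
\[
\norm{f-P_j}_\tau\lesssim\omega_{\bar m+1}(f,b^{-j})_\tau\lesssim b^{-j\alpha},
\]
see \cite[Chapter 12]{DeVoreLorentz} and \cite{DeVorePopov}. With $P_0:=0$, write
\[
P_j-P_{j-1}=b^{-js+j/p}\sum_{\mu=0}^{\bar m}x^{j,\mu}\otimes y^\mu,
\qquad x^{j,\mu}\in\R^{I_b^j},\quad j\ge1.
\]
Since all quasi-norms on $\Pol_{\bar m}$ are equivalent, we have
$\norm{x^{j,\mu}}_p\le\norm{x^{j,\mu}}_\tau\lesssim1$. By \eqref{eq:cross},
$\norm{P_j-P_{j-1}}_p\lesssim b^{-js}$, and thus
$\norm{f-P_{j_*}}_p\lesssim b^{-sj_*}$. By assumption and homogeneity, there are
tensors $z^{j,\mu}$ that obey the bound $n_j$ and satisfy
$b^{-js}\norm{x^{j,\mu}-z^{j,\mu}}_p\lesssim\varepsilon_j$.

Let $d:=j_*+\lceil sj_*\rceil$. For $j\le j_*$, define $g^{j,\mu}\in\R^{I_b^{d-j}}$ by
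$g^{j,\mu}(i):=(\sum_\nu i_\nu b^{-\nu})^\mu$. The binomial formula gives
$\rk(g^{j,\mu})\le\bar m+1$, and hence $\nz(g^{j,\mu})\lesssim j_*$. The step function
$g^{j,\mu}\otimes1$ is bounded by one and differs from $y^\mu$ by at most
$\bar mb^{-(d-j)}\le\bar mb^{-sj_*}$. Set
\[
Z:=\sum_{j=1}^{j_*}\sum_{\mu=0}^{\bar m}b^{-js+j/p}\,z^{j,\mu}\otimes g^{j,\mu}
\in\R^{I_b^d},\qquad\varphi:=Z\otimes1 .
\]
We split the error of each term as
$x^{j,\mu}\otimes(y^\mu-g^{j,\mu}\otimes1)+(x^{j,\mu}-z^{j,\mu})\otimes g^{j,\mu}\otimes1$.
Since $\norm{\cdot}_p^\rho$ is subadditive, \eqref{eq:cross} gives
\[
\norm{f-\varphi}_p^\rho\lesssim b^{-\rho sj_*}
+\sum_{j\le j_*}\big(b^{-\rho js}b^{-\rho sj_*}+\varepsilon_j^\rho\big)
\lesssim b^{-\rho sj_*}+\sum_{j\le j_*}\varepsilon_j^\rho .
\]
As $1\in\Pol_m$, a TT representation of $Z$ yields a network \eqref{eq:network} for
$\varphi$ with $r_d=1$ and at most $m+1$ further weights. By subadditivity,
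$\nz(Z)\lesssim\sum_{j\le j_*}(n_j+j_*)$ in the first case, and
$\sum_{\nu<d}r_\nu(Z)\lesssim\sum_{j\le j_*}(n_j+j_*)$ in the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Let $F:=x\otimes\psi$, which is smooth, and $k:=\bar m+1$. Suppose $kh\le b^{-j}$. On
each interval of level $j$, the $k$-th difference of $F$ with step $h$ is bounded by
$(b^jh)^k\norm{\psi^{(k)}}_\infty$ times the larger modulus of the entries of $x$ for
this interval and the next. For larger $h$, we use
$\omega_k(F,h)_\tau\lesssim\norm{F}_\tau$. Altogether,
\[
\omega_k(F,h)_\tau\lesssim\min\{1,(b^jh)^k\}\,b^{-j/\tau}\norm{x}_\tau .
\]
Since $0<\alpha<k$, this gives the first claim. For any $\varphi\in\Phi_n^{\mc X}$ and
$p<\infty$,
\[
\norm{F-\varphi}_p^p=b^{-j}\int_0^1\norm{\psi(y)x-\varphi^{j,y}}_p^p\,dy
\ge\tfrac13\,b^{-j}\inf_y\norm{x-\varphi^{j,y}}_p^p ,
\]
and likewise $\norm{F-\varphi}_\infty\ge\inf_y\norm{x-\varphi^{j,y}}_\infty$. The set
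$\Phi_n^{\mc X}$ is invariant under scaling, so dividing by $\norm{F}_{\Bes}$ gives the
second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Let $E:=\mathrm{Id}-Y$. For $p\ge2$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\norm{E}_2\le L^{1-2/p}\norm{E}_p .
\end{equation}

(i) Let $V$ be the row space of $Y$, and let $d_i\le1$ be the Euclidean distance from
the $i$-th unit vector to $V$. For $p\le2$, the $i$-th row of $E$ has
$\ell^p$-(quasi-)norm at least $d_i$. Hence
\[
\norm{E}_p^p\ge\sum_id_i^p\ge\sum_id_i^2=L-\dim V\ge L/2 .
\]
For $p>2$, combine the case $p=2$ with \eqref{eq:holder}.

(ii) Suppose $\norm{E}_p<\frac12L^{1/p}$. Then
$|\tr E|\le L^{1-1/p}\norm{E}_p\le L/2$. By \eqref{eq:holder},
$\norm{Y}_2\le L^{1/2}+\frac12L^{1-1/p}\le\frac32L^{1-1/p}$. Since $Y$ has at most $R$
non-zero singular values,
\[
L/2\le\tr Y\le\sqrt R\,\norm{Y}_2\le\tfrac32\sqrt R\,L^{1-1/p}.
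\]
This means $L\le(9R)^{p/2}$, contrary to the assumption.
\end{proof}

\end{document}
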